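# Polynomial-time quantum computation on a Heisenberg chain controlled at one spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a uniform Heisenberg chain steered by a magnetic field that acts only on its first spin. This system is known to be controllable, but it has been expected to be too slow to compute with. We prove that it executes every quantum circuit on encoded qubits, with polynomial overhead in length and time. The chain starts fully polarized, the field is bounded and efficiently computable, and the answer is read by one measurement of the controlled spin. The result holds for the isotropic chain of any spin, where the field can be arbitrarily weak, and for the spin-1/2 chain with any nonzero anisotropy. At zero anisotropy the measurement can be simulated classically. The proof combines resonant excitations with explicit many-body quasimodes, accurate enough to resolve the weak interaction between slow magnons.

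**Keywords:** Quantum control, Heisenberg chain, bilinear control systems, control time, spin waves, quantum computation

## 1 Introduction

Many quantum devices are arrays of spins with fixed couplings, of which only a few can be addressed. Lloyd, Landahl and Slotine [1] showed that one qubit generically controls any system coupled to it, and asked when the resulting computer is efficient. Burgarth, Bose, Bruder and Giovannetti [2] proved that the spin-1/2 Heisenberg chain with nonzero anisotropy is controllable from one end, and called for efficient control schemes. Their proof uses the Lie algebra rank condition and gives no polynomial bound on the time. Pulses have been found numerically for chains of a few spins [3, 4].

Efficient schemes are known in other settings. Some require controls on every qubit [5], and others use chains designed for the purpose [6]. The closest results concern XY chains, which are equivalent to free fermions. Kay and Pemberton-Ross [7] store qubits in the eigenmodes of such a chain and drive them resonantly, controlling the first spin and its coupling to the second. Burgarth et al. [8] control two spins and give numerical evidence of quadratic gate times. Both works rely on the free-fermion structure. For an interacting chain the transition frequencies depend on the whole state, and this led the authors of [7] to expect that Heisenberg chains cannot be manipulated efficiently.

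We show that they can. As in [7, 8], the computation takes place in a subspace. The controlled Schrödinger equation is

$$
i\dot\psi=\big(H+u_1(t)S_1^1+u_2(t)S_1^2+u_3(t)\hat n_1\big)\psi,\qquad \psi(t)\in\mathcal H=(\mathbb C^{2s+1})^{\otimes N},\tag{1}
$$

$$
H=\frac1s\sum_{x=1}^{N-1}\Big(\Delta\,(s^2-S_x^3S_{x+1}^3)-S_x^1S_{x+1}^1-S_x^2S_{x+1}^2\Big)+\mu\,\mathcal N .
$$

Here $S_x^1,S_x^2,S_x^3$ are the spin-$s$ operators at site $x$, $\Delta$ is the anisotropy and $\mu$ is a uniform field, possibly zero. The operator $\hat n_x=s-S_x^3$ counts the magnons at $x$, and $\mathcal N=\sum_x\hat n_x$.

Theorems 4 and 7 state that any circuit with $n$ qubits and $L$ gates can be executed with error $\delta$ as soon as $N\ge \mathrm{poly}(n)(L/\delta)^4$, in time $\mathrm{poly}(n)LN^{13/4}$. The first theorem covers $\Delta=1$ and every $s$, and the second covers $s=1/2$ and $\Delta\notin\{0,1\}$. Theorem 9 shows that the answer can be read on the first spin. Hence the spin-1/2 chain is computationally universal for every $\Delta\ne0$, which is the range in which [2] proves controllability, and it is classically simulable for $\Delta=0$ (Theorem 11).

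The mechanism is a separation of scales. The longest standing waves have frequencies spaced by about $N^{-2}$, while their interaction energies are of order $N^{-3}$. The field can therefore select a mode regardless of the occupation of the others, and the interaction still acts in polynomial time. The main difficulty is to control the many-body dynamics over times of order $N^3$ and longer, with constants polynomial in the number of magnons. We do this by constructing quasimodes with error $N^{-7/2}$.

We take from [7] the idea of driving qubits stored in eigenmodes; see [9] for resonant excitation in general. The quasimodes build on the Dyson–Maleev representation [10] and on the hard-rod description of dilute one-dimensional gases [11, 12]. We also use the blockade of an anharmonic mode [13], refocusing by sign patterns [14], and a discrete form of Lyapunov control [15]. Integrability plays no role.

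Section 2 contains the definitions and two general lemmas. Sections 3 and 4 treat the isotropic and anisotropic chains, and Section 5 treats the measurement. The quasimodes are constructed in Appendices A and B.

## 2 Control of a spin chain through its first spin

### 2.1 Efficient universality

Fix $s,\Delta,\mu$ and set $\varepsilon=\pi/N$. Constants $C,c>0$ depend only on $s,\Delta,\mu$ and may change from line to line. We write $P$ for any quantity of the form $Cn^C$, and $O_n(\alpha)$ for a number, vector or operator of norm at most $P\alpha$. We always assume $N\ge Cn^C$ with $C$ large enough. In statements about computation, real parameters are assumed to be efficiently computable.

Let $\Omega$ be the state with no magnons, let $\Gamma^u_T$ be the propagator of (1), and set $Q=(\mathbb C^2)^{\otimes n}$. A *circuit of size $L$* is a product of $L\geq1$ gates $e^{-i\vartheta X_j}$, $e^{-i\vartheta Y_j}$, $e^{-i\vartheta Z_jZ_{j+1}}$, where $X,Y,Z$ are the Pauli matrices. Up to a phase, every two-qubit gate is a circuit of size $O(n)$.

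**Definition 1.** System (1) is *efficiently universal* with exponents $\alpha,\beta>0$ if the following holds for all $n$ and all $N\ge Cn^C$. There is an isometry $\mathcal J:Q\to\mathcal H$, with $\mathcal J|0\dots0\rangle=\Omega$, such that for every circuit $\mathcal U$ of size $L$ there are a control $u$ on $[0,T]$ and a phase $\varphi$ with

$$
T\le PLN^{\alpha},\qquad \|\Gamma_T^u\mathcal J-e^{i\varphi}\mathcal J\mathcal U\|\le PLN^{-\beta}.
$$

Moreover, $u$ can be computed classically in time polynomial in $N$ and $L$.

All our controls are small perturbations of the constant field

$$u^0=(0,0,\Delta-1).$$

Let $H_{\rm iso}$ be the operator $H$ for $\Delta=1$, $\mu=0$. Then

$$
H+u_3^0\hat n_1=H'+\mu'\mathcal N,\qquad H'=H_{\rm iso}+(1-\Delta)\Big(\hat n_N+\frac1s\sum_x\hat n_x\hat n_{x+1}\Big),\tag{2}
$$

where $\mu'=\mu+2(\Delta-1)$. Since $\mathcal N$ commutes with $H'$ and $\hat n_1$, the substitution $\psi\mapsto e^{i\mu't\mathcal N}\psi$ removes $\mu'\mathcal N$ and rotates $(u_1,u_2)$. We work in this rotating frame, with drift $H'$ and control $u-u^0$, and denote the propagator by $\Gamma(t_1,t_0)$.

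### 2.2 Resonant excitation of an approximately invariant subspace

The first lemma compares the driven chain with a model, without using the spectrum of $H'$.

Let $\mathcal F$ be an inner product space with operators $E,A_\pm$. Let $J,V_\pm:\mathcal F\to\mathcal H$ be linear, and let $B_+$ and $B_-=B_+^*$ act on $\mathcal H$. Fix real numbers $\eta,\nu,\theta$. For any pair of operators $M_\pm$, write

$$M(t)=\eta\big(e^{-i(\nu t+\theta)}M_++e^{i(\nu t+\theta)}M_-\big).$$

Define the defects

$$
\Lambda_0=H'J-JE,\qquad \Lambda_\pm=H'V_\pm-V_\pm(E\pm\nu)+B_\pm J-JA_\pm .\tag{3}
$$

**Lemma 2.** *Let $\Gamma$ be the propagator of $H'+B(t)$. Let $f$ be a $C^1$ curve in a finite-dimensional subspace of $\mathcal F$, and set $r=(E+A(t))f-i\dot f$. Then*

$$
\begin{aligned}
\|\Gamma(t_1,t_0)Jf(t_0)-Jf(t_1)\|\le{}&\|V(t_0)f(t_0)\|+\|V(t_1)f(t_1)\|\\
&+\int_{t_0}^{t_1}\big\|\big(\Lambda_0+\Lambda(t)+B(t)V(t)-V(t)A(t)\big)f+(J+V(t))r\big\|\,dt .
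\end{aligned}
$$

*Proof.* For $\psi=(J+V(t))f$, the vector under the integral equals $(H'+B(t))\psi-i\dot\psi$. Apply Duhamel's formula and the unitarity of $\Gamma$. ∎

Now let $J:Q\to\mathcal H$ be linear and let $E_0$ be self-adjoint on $Q$. A control on $[t_0,t_1]$ *performs* a unitary $U$ on $Q$ if, up to a phase,

$$\Gamma(t_1,t_0)Je^{-it_0E_0}=Je^{-it_1E_0}U+O_n(N^{-1/4}).$$

Under concatenation of controls, the unitaries multiply and the errors add.

**Lemma 3.** *Assume that $J$ maps basis states with $M$ ones to states with $M$ magnons, that $J|0\dots0\rangle=\Omega$, and that*

$$J^*J=1+O_n(N^{-1}),\qquad H'J-JE_0=O_n(N^{-3}),\qquad E_0=\varepsilon^2K+O_n(N^{-4}),$$

*where $K=O_n(1)$ is self-adjoint with spectrum in $\frac14\mathbb Z$. Assume that, starting at any time, every gate is performed by an efficiently computable control of duration $O_n(N^{13/4})$. Then (1) is efficiently universal with exponents $13/4$ and $1/4$.*

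*Proof.* Take $\mathcal J=J(J^*J)^{-1/2}=J+O_n(N^{-1})$ and concatenate the $L$ controls. Then wait for a time $O(N^2)$, until an instant $T$ that lies within $O(1)$ of a multiple of $8\pi/\varepsilon^2$ and satisfies $\mu'T\in2\pi\mathbb Z$. Waiting adds an error $O_n(N^{-1})$. At time $T$ the rotating frame agrees with the original one, and $e^{-iTE_0}=1+O_n(TN^{-4}+N^{-2})$. ∎

## 3 Isotropic chain

In this section $\Delta=1$, so that $u^0=0$ and $H'=H_{\rm iso}$. Set $\kappa=1/(2s)$.

### 3.1 Magnons as bosons

Consider the bosonic Fock space over $\mathbb C^N$, with annihilation operators $a_x$. The Dyson–Maleev map $R$ acts site by site. It sends the state with $m$ bosons to the state with $m$ magnons, multiplied by $\prod_{i=0}^{m-1}(1-\kappa i)^{1/2}$. This factor vanishes for $m>2s$.

With $S^\pm=S^1\pm iS^2$, the matrix elements of the spin operators give

$$
\hat n_xR=Ra_x^*a_x,\qquad \sqrt\kappa\,S_x^-R=Ra_x^*,\qquad \sqrt\kappa\,S_x^+R=R(a_x-\kappa a_x^*a_x^2).\tag{4}
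$$

Consequently, with $d_x=a_{x+1}-a_x$,

$$
H'R=R(H_0+W),\qquad H_0=\sum_{x=1}^{N-1}d_x^*d_x,\qquad W=\kappa\sum_{x=1}^{N-1}a_x^*a_{x+1}^*d_x^2 .\tag{5}
$$

Also, $0\le1-R^*R\le\sum_xa_x^{*2}a_x^2$. On states with at most $M$ particles, the map $\psi\mapsto(a_xa_{x+1}\psi)_x$ has norm at most $M$. Taking its adjoint gives, for such states,

$$
\|W\psi\|\le M\Big(\sum_x\|d_x^2\psi\|^2\Big)^{1/2}.\tag{6}
$$

The operator $H_0$ is the second quantization of the Laplacian $h$ of the path with $N$ vertices. The eigenvectors and eigenvalues of $h$ are $\phi_0=N^{-1/2}$, $\omega_0=0$, and

$$\phi_j(x)=\sqrt{2/N}\cos(j\xi_x),\qquad \xi_x=\varepsilon(x-\tfrac12),\qquad \omega_j=4\sin^2(j\varepsilon/2),\qquad 1\le j<N.$$

Let $b_j$ annihilate $\phi_j$. We use the $n$ modes

$$\mathcal K=\{n+2,\dots,2n+1\}.$$

Let $\mathcal F$ be the space of vectors with finitely many particles, all in these modes, and let $E_0$ be the restriction of $H_0$ to $\mathcal F$. We identify $Q$ with the subspace of $\mathcal F$ where every mode has occupation $0$ or $1$.

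All bounds for operators on $\mathcal F$ refer to vectors with at most $n+2$ particles. In this sense,

$$
a_x=O_n(N^{-1/2}),\qquad d_x=O_n(N^{-3/2}).\tag{7}
$$

### 3.2 Efficient universality of the isotropic chain

**Theorem 4.** *For $\Delta=1$ and any $s,\mu$, system (1) is efficiently universal with exponents $13/4$ and $1/4$. The controls satisfy $|u(t)|\le2N^{-9/4}$.*

The proof rests on the following proposition, proved in Appendix A. To leading order, the interaction makes each mode anharmonic and does not couple different modes.

**Proposition 5.** *Let*

$$D=\frac{\kappa\varepsilon^2}{2N}\sum_{k\in\mathcal K}k^2\,b_k^{*2}b_k^2 .$$

*There is a linear map $G$ from $\mathcal F$ to the Fock space, preserving the particle number and with $G\Omega=0$, such that $G=O_n(N^{-1})$, $a_1G=O_n(N^{-3/2})$, and*

$$(H_0+W)(1+G)-(1+G)(E_0+D)=O_n(N^{-7/2}).$$

*Proof of Theorem 4.* Set $J=R(1+G)$ and $E=E_0+D$. Then $\Lambda_0=O_n(N^{-7/2})$ by (5). By (7), we have $J^*J=1+O_n(N^{-1})$ on $Q$. Since $D$ vanishes on $Q$, it remains only to perform the gates required in Lemma 3.

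*Step 1: the two excitations.* Put $e_j=\sqrt N\phi_j(1)$. Then $|e_j|\le\sqrt2$ for all $j$, and $e_k\ge1$ for $k\in\mathcal K$. We use the following choices in Lemma 2, always with $A_-=A_+^*$:

- transverse, for $k\in\mathcal K$: $\;B_+=\sqrt{\kappa N}\,S_1^-$, $\;\nu=\omega_k$, $\;A_+=e_kb_k^*$;
- longitudinal, for $k,k+1\in\mathcal K$: $\;B_+=N\hat n_1$, $\;\nu=\omega_{k+1}-\omega_k$, $\;A_+=e_ke_{k+1}b_{k+1}^*b_k$.

We take $\eta=N^{-13/4}$. In both cases $B(t)$ is a control term of (1) with amplitude at most $2N^{-9/4}$.

By (4) and (7), on $\mathcal F$ we have $B_\pm R=RB_\pm^0+O_n(N^{-1/2})$. In the transverse case $B_+^0=\sum_je_jb_j^*$ and $B_-^0=\sum_le_lb_l$. In the longitudinal case $B_\pm^0=\sum_{j,l}e_je_lb_j^*b_l$. The indices range over $0\le j<N$ and $l\in\mathcal K$.

Each monomial $M$ in these sums satisfies $[H_0,M]=\omega(M)M$ for a real number $\omega(M)$. We claim that every monomial of $B_\pm^0$ other than $A_\pm$ satisfies

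$$
|\omega(M)\mp\nu|\ge\frac{1+j^2}{PN^2},\tag{8}
$$

where we set $j=0$ if $M$ contains no creation operator.

For $j\ge4(2n+1)$, we have $\omega_j\ge4j^2\varepsilon^2/\pi^2$, while the other terms in $\omega(M)\mp\nu$ add up to at most $j^2\varepsilon^2/8$ in modulus. This gives (8).

For smaller $j$, the number $\varepsilon^{-2}(\omega(M)\mp\nu)$ is within $O_n(N^{-2})$ of one of the integers $j^2-k^2$, $k^2-l^2$, $j^2-l^2\mp(2k+1)$. The first two vanish only for $M=A_\pm$. For the third, $|j-l|\ge2$ implies

$$|j^2-l^2|\ge4l-4\ge4n+4>2k+1.$$

Thus it vanishes only if $|j-l|=1$, and then $\{j,l\}=\{k,k+1\}$ and $M=A_\pm$. This proves (8).

*Step 2: the correctors.* Define

$$V_\pm=RV_\pm^0,\qquad V_\pm^0=-\sum_{M\ne A_\pm}\frac{M}{\omega(M)\mp\nu}.$$

Then $H_0V_\pm^0-V_\pm^0(E_0\pm\nu)=A_\pm-B_\pm^0$, and therefore

$$
\Lambda_\pm=R\big(WV_\pm^0-V_\pm^0D-GA_\pm\big)+B_\pm RG+(B_\pm R-RB_\pm^0).\tag{9}
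$$

For a unit vector $f$, the vector $V_\pm^0f$ is a sum of at most $n$ terms of the form $N^2f'$ or $a^*(y)f'$. Here $f'\in\mathcal F$ has norm $O_n(1)$, and by (8) the Fourier coefficients of $y$ are $O_n(N^2/(1+j^2))$. Writing $\nabla y(x)=y(x+1)-y(x)$, we obtain $\|y\|=O_n(N^2)$ and $\|\nabla y\|=O_n(N)$. In particular $V_\pm^0=O_n(N^2)$. Since

$$d_x^2a^*(y)f'=2\nabla y(x)\,d_xf'+a^*(y)d_x^2f',$$

estimates (6) and (7) give $WV_\pm^0=O_n(N^{-1/2})$.

The terms $V_\pm^0D$ and $GA_\pm$ are $O_n(N^{-1})$. The term $B_\pm RG$ is $O_n(N^{-1/2})$: use $\|B_\pm\|\le C\sqrt N$ in the transverse case, and the bound on $a_1G$ in the longitudinal case. Hence $\Lambda_\pm=O_n(N^{-1/2})$.

*Step 3: the blockade.* Let $\Pi$ be the projection onto $Q=\ker D$. On the orthogonal complement of $Q$ we have $D\ge cN^{-3}$. Set $A_\theta=e^{-i\theta}A_++e^{i\theta}A_-$ and $\widetilde A=\Pi A_\theta\Pi$. For a unit vector $g_0\in Q$, define

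$$g(t)=e^{-i\eta(t-t_0)\widetilde A}g_0,\qquad f(t)=e^{-itE_0}\big(1-\eta D^{-1}(1-\Pi)A_\theta\big)g(t).$$

The vector $f(t)$ has at most $n+1$ particles and equals $e^{-itE_0}g(t)+O_n(\eta N^3)$. Because $[E_0,A_\pm]=\pm\nu A_\pm$, its residual in Lemma 2 is

$$r=\eta^2e^{-itE_0}\big(D^{-1}(1-\Pi)A_\theta\widetilde A-A_\theta D^{-1}(1-\Pi)A_\theta\big)g=O_n(\eta^2N^3).$$

Since $\|B_\pm\|\le CN$, the integrand in Lemma 2 is $O_n(N^{-7/2}+\eta N^{-1/2}+\eta^2N^3)$. Over a time at most $2\pi/\eta$, the total error is $O_n(N^{-1/4})$. Thus we perform $e^{-i\vartheta\widetilde A}$ for any $\vartheta\in[0,2\pi]$.

Label the qubits by their modes. The transverse excitation gives $\widetilde A=e_k(\cos\theta\,X_k-\sin\theta\,Y_k)$, and hence the single-qubit gates. The longitudinal excitation with $\theta=0$ gives

$$\widetilde A=\tfrac12e_ke_{k+1}(X_kX_{k+1}+Y_kY_{k+1}).$$

Composing a rotation generated by this operator with its conjugate by $X_k$ cancels $Y_kY_{k+1}$. A further conjugation by single-qubit gates yields $e^{-i\vartheta Z_kZ_{k+1}}$. Each gate therefore takes a bounded number of explicit sinusoidal pulses, and Lemma 3 applies. ∎

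## 4 Anisotropic chain

In this section $s=1/2$.

### 4.1 Classical simulability at zero anisotropy

The following observation is a standard consequence of fermionic linear optics (see [16]).

**Proposition 6.** *Let $\Delta=0$, and let $u$ be bounded and piecewise constant. Then $\langle\Gamma_T^u\Omega,\hat n_1\Gamma_T^u\Omega\rangle$ can be computed classically to accuracy $\delta$ in time polynomial in $N$, $T$, $1/\delta$ and the length of the description of $u$.*

*Proof.* Let $\gamma_1,\dots,\gamma_{2N}$ be the Jordan–Wigner Majorana operators, with $\gamma_1=2S_1^1$ and $\gamma_2=2S_1^2$. The real span of $1$, the $\gamma_j$ and the $i\gamma_j\gamma_l$ with $j<l$ is closed under $i[\cdot,\cdot]$. It contains $H$ and all the control operators. The Heisenberg evolution of $\hat n_1$ thus solves a linear equation of dimension $O(N^2)$. ∎

### 4.2 Efficient universality at nonzero anisotropy

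**Theorem 7.** *For $s=1/2$, $\Delta\notin\{0,1\}$ and any $\mu$, system (1) is efficiently universal with exponents $13/4$ and $1/4$. The controls satisfy $|u(t)-u^0|\le2N^{-9/4}$.*

Slow magnons now behave as fermionic rods of signed length

$$a=\frac{\Delta}{\Delta-1}.$$

Identify $Q$ with the fermionic Fock space over $n$ modes through $c_k=Z_1\cdots Z_{k-1}|0\rangle\langle1|_k$. Put $p_k=k-\frac12$ and

$$E_0=\varepsilon^2\sum_{k=1}^np_k^2c_k^*c_k,\qquad D=\frac1N\Big(2a\sum_{k=1}^nc_k^*c_k-1\Big)E_0 .$$

The next proposition is proved in Appendix B.

**Proposition 8.** *There is a map $J:Q\to\mathcal H$, preserving the particle number and with $J|0\dots0\rangle=\Omega$, such that:*

1. *$J^*J=1+O_n(N^{-1})$ and $H'J-J(E_0+D)=O_n(N^{-7/2})$;*
2. *for each $k$, with $E=E_0$, $B_+=\sqrt NS_1^-$, $\nu=\varepsilon^2p_k^2$ and $A_+=A_-^*=\sqrt2c_k^*$, there are $V_\pm=O_n(N^2)$ such that $\Lambda_\pm=O_n(N^{-1/2})$.*

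*Proof of Theorem 7.* Apply Lemma 2 with the data of part 2, with $\eta=N^{-11/4}$, and with $f$ an exact solution of the model, so that $r=0$. The field has amplitude $2N^{-9/4}$. The integrand is

$$O_n(N^{-3}+\eta N^{-1/2}+\eta^2N^{5/2}).$$

Hence, in time $O(1/\eta)$, we perform any rotation $e^{-i\vartheta\gamma_k^\theta}$, where

$$\gamma_k^\theta=e^{-i\theta}c_k^*+e^{i\theta}c_k=Z_1\cdots Z_{k-1}(\cos\theta\,X_k-\sin\theta\,Y_k).$$

The operators $\gamma_k^0$ and $\gamma_k^{\pi/2}$ anticommute, and their product is $-iZ_k$. So we also perform the rotations $e^{-i\vartheta Z_k}$.

By part 1, waiting for a time $\tau=O(N^3)$ performs $e^{-i\tau D}$. Up to a constant and terms linear in the $Z_k$,

$$D=\sum_{k<l}d_{kl}Z_kZ_l,\qquad d_{kl}=\frac{\pi^2a\,(p_k^2+p_l^2)}{2N^3}.$$

These coefficients are nonzero because $\Delta\ne0$.

Fix $k<l$, and choose $q$ with $n\le2^q<2n$. Take nontrivial characters $w_1,\dots,w_n$ of $(\mathbb Z/2)^q$ that are pairwise distinct, except that $w_k=w_l$. For each group element $g$, let $F_g$ be the product of the $\gamma_j^0$ with $w_j(g)=-1$. Then $F_gZ_jF_g^{-1}=w_j(g)Z_j$. By orthogonality of characters, up to a phase,

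$$\prod_gF_ge^{-i\tau D}F_g^{-1}=\exp\big(-i2^q\tau d_{kl}Z_kZ_l\big).$$

Every angle modulo $\pi$ is obtained with $\tau=O(N^3)$.

We therefore perform all rotations $e^{-i\vartheta Z_kZ_l}$, and with them all controlled-$Z$ gates. Conjugating $\gamma_k^\theta$ by the controlled-$Z$ gates between $k$ and each $j<k$ removes the string $Z_1\cdots Z_{k-1}$. This gives the single-qubit gates. Each gate uses $O_n(1)$ pulses and waiting periods, so Lemma 3 applies. ∎

## 5 Measurement of the first spin

**Theorem 9.** *Assume the hypotheses of Theorem 4 or Theorem 7. Let $\mathcal U$ be a circuit of size $L$ on $n$ qubits, and let $p$ be the probability that the first qubit of $\mathcal U|0\dots0\rangle$ is found in state $1$. There is an efficiently computable control, with $|u-u^0|\le2N^{-9/4}$ and duration $T\le PLN^{13/4}+CN^{12}$, such that the probability $q$ of finding $\hat n_1\ne0$ in $\Gamma_T^u\Omega$ satisfies*

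$$p^2-PLN^{-1/4}\le q\le 2p-p^2+PLN^{-1/4}.$$

We first bring a single magnon to the first site. One-magnon controllability is known (see [17, 7]); the version below is quantitative.

On one-magnon states, $H'$ acts as $h'=h+(1-\Delta)|\delta_N\rangle\langle\delta_N|$ and $\hat n_1$ acts as $|\delta_1\rangle\langle\delta_1|$, where $\delta_x$ denotes a magnon at $x$. Let $\mathcal V$ be the spectral subspace of $h'$ for the interval $[0,4]$.

**Lemma 10.** *Let $N$ be large. The spectrum of $h'$ outside $[0,4]$ is at distance at least $c$ from this interval. Every unit vector of $\mathcal V$ can be steered to within $O(N^{-1})$ of $\delta_1$, up to a phase, in time $O(N^{12})$. The control is efficiently computable and has the form $u^0+(0,0,v)$, with $|v|\le N^{-5}$.*

*Proof.* Eigenvectors satisfy the recursion of the discrete Laplacian, with $\zeta(0)=\zeta(1)$ and $\zeta(N+1)=\Delta\zeta(N)$. Since $h'$ is a rank-one perturbation of $h$, at most one eigenvalue lies outside $[0,4]$. Its eigenvector is $\cosh\rho(x-\frac12)$ or $(-1)^x\sinh\rho(x-\frac12)$, with $\rho>0$. The right boundary condition forces $|\Delta|>1$ and $\rho\ge c$. This gives the first claim.

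It also shows that the projection $e$ of $\delta_1$ onto $\mathcal V$ satisfies $\|e-\delta_1\|\le Ce^{-cN}$. Over polynomial times we may thus replace $|\delta_1\rangle\langle\delta_1|$ by $|e\rangle\langle e|$ and work in $\mathcal V$, with exponentially small error.

For $\lambda\in[0,4]$, the solution with $\zeta(0)=\zeta(1)=1$ is

$$\zeta(x)=U_{x-1}(1-\lambda/2)-U_{x-2}(1-\lambda/2),$$

where $U_j$ are the Chebyshev polynomials of the second kind. Its entries are bounded by $2N$, and by Markov's inequality their derivatives in $\lambda$ are bounded by $N^3$. The solutions for distinct eigenvalues are orthogonal and have norm at least $1$. Therefore the eigenvalues $\lambda_0<\lambda_1<\cdots$ in $[0,4]$ are separated by at least $N^{-7/2}$, and their real normalized eigenvectors satisfy $\zeta_j(1)^2\ge N^{-3}/4$.

Shift the energy so that $\lambda_0=0$. Let $\psi=\sum\psi_j\zeta_j$ be a unit vector, with its phase chosen so that $\psi_0\ge0$. Put $\tau=N^5$ and

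$$\sigma(t)=\operatorname{Im}\sum_{j\ge1}\zeta_j(1)\psi_je^{-i\lambda_jt},\qquad v(t)=\frac{\zeta_0(1)\sigma(t)}{\tau},\qquad 0\le t\le\tau .$$

Integrating term by term and using the separation of the frequencies $\pm\lambda_j$, we get

$$\int_0^\tau\sigma^2=\Big(\frac\tau2+O(N^{9/2})\Big)\sum_{j\ge1}\zeta_j(1)^2|\psi_j|^2.$$

The first-order term of the Dyson expansion increases $\operatorname{Re}\psi_0$ by

$$I=\frac{\zeta_0(1)^2}{\tau}\int_0^\tau\sigma^2\ge cN^{-6}(1-\psi_0^2).$$

The remainder is at most $\frac12(\int|v|)^2\le I/2$. So this control multiplies $1-|\psi_0|$ by at most $1-cN^{-6}$. After $N^7$ repetitions, $\psi$ is within $N^{-1}$ of $\zeta_0$, up to a phase.

The drift and the control operator are real symmetric, so reversing a control in time transposes its propagator. Reversing the control just constructed for $e/\|e\|$ therefore steers $\zeta_0$ close to $\delta_1$. We concatenate the two controls. Computing them requires only the integration of a linear system of dimension at most $N$, to inverse polynomial accuracy. ∎

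*Proof of Theorem 9.* Add one qubit. Execute $\mathcal U$, copy its first qubit onto the new one with a controlled-NOT, and execute $\mathcal U^{-1}$, as in [18]. The resulting state has amplitude $1-p$ on $|0\dots00\rangle$ and amplitude $p$ on $|0\dots01\rangle$. Implement this circuit by Theorem 4 or 7.

The one-magnon state $w=\mathcal J|0\dots01\rangle$ is within $O_n(N^{-1})$ of $\mathcal V$. Indeed, $\|H'Jf\|=O_n(N^{-2})$ for unit $f\in Q$, and the spectrum outside $[0,4]$ is bounded away from zero. Apply Lemma 10 to the normalized projection of $w$ onto $\mathcal V$. This control leaves $\Omega$ fixed.

Up to $O_n(LN^{-1/4})$, the final state has amplitudes of modulus $1-p$ on $\Omega$ and $p$ on $\delta_1$. Up to the same error, $p^2\le q\le1-(1-p)^2$. ∎

Fix a bounded neighborhood of $u^0$, and consider the following problem. The input consists of $N$ and $T$ in unary, and a piecewise constant rational control with values in that neighborhood. One must decide whether the probability of finding $\hat n_1\ne0$ in $\Gamma_T^u\Omega$ is at least $2/3$ or at most $1/3$, given that one of the two holds.

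**Theorem 11.** *For $s=1/2$, this problem is BQP-complete if $\Delta\ne0$, and is solvable in classical polynomial time if $\Delta=0$. It is also BQP-complete for $\Delta=1$ and every $s$.*

*Proof.* Membership in BQP follows from the simulation of local Hamiltonians [19]. For hardness, apply Theorem 9 to a circuit with $p\ge0.9$ or $p\le0.1$, taking $N$ polynomially large. Then $q\ge3/4$ or $q\le1/4$, respectively.

Our controls consist of polynomially many pieces with polynomially bounded derivatives. They can thus be approximated in $L^1$, to accuracy $1/N$, by piecewise constant rational controls of polynomial size. This changes the propagator by $O(1/N)$. The case $\Delta=0$ is Proposition 6. ∎

**Remark 12.** Complex conjugation replaces $H$ by $-H$ and $u$ by $(-u_1,u_2,-u_3)$. The results therefore hold for both signs of the coupling, starting from the polarized state. They concern a register whose size is a small power of $N$, and the required length grows polynomially with the size of the circuit. We do not claim that gates on all $N$ physical spins can be implemented in polynomial time.

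## Appendix A. Proof of Proposition 5

We solve a two-particle problem in the continuum, sample the solution on the lattice, and then pass to the Fock space.

**The continuum problem.** For $k,l\in\mathcal K$, let

$$f(\xi,\zeta)=\cos k\xi\cos l\zeta+\cos l\xi\cos k\zeta .$$

We need a smooth function $g$ satisfying

$$
-(\partial_\xi^2+\partial_\zeta^2+k^2+l^2)g=\delta_{kl}\frac{k^2}{\pi}f,\qquad \partial_\xi g(0,\zeta)=\partial_\zeta g(\xi,\pi)=0,\tag{10}
$$

$$
(\partial_\zeta-\partial_\xi)g(\xi,\xi)=\partial_\xi\partial_\zeta f(\xi,\xi)=2kl\sin k\xi\sin l\xi .\tag{11}
$$

For $k\ne l$, set

$$\gamma_{kl}=\xi\sin k\xi\cos l\zeta+(\zeta-\pi)\cos l\xi\sin k\zeta,\qquad g=\frac{2kl\,(l\gamma_{kl}-k\gamma_{lk})}{\pi(k^2-l^2)}.$$

The function $\gamma_{kl}$ satisfies both boundary conditions in (10), and $(\partial_\xi^2+\partial_\zeta^2+k^2+l^2)\gamma_{kl}=2kf$. On the diagonal,

$$(\partial_\zeta-\partial_\xi)\gamma_{kl}=-\pi(k\cos k\xi\cos l\xi+l\sin k\xi\sin l\xi).$$

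These identities give (10) and (11).

For $k=l$, use the coordinates $\sigma=\xi+\zeta-\pi$ and $\tau=\zeta-\xi-\pi$. Then $f=(-1)^k(\cos k\sigma+\cos k\tau)$, and we take

$$g=(-1)^k\Big[\frac{k^2}{4\pi}\big(\sigma^2\cos k\tau+\tau^2\cos k\sigma\big)-\frac{k}{2\pi}\big(\sigma\sin k\sigma+\tau\sin k\tau\big)\Big].$$

The equation follows from $\partial_\xi^2+\partial_\zeta^2=2(\partial_\sigma^2+\partial_\tau^2)$. The boundary conditions follow from the symmetries $(\sigma,\tau)\mapsto\pm(\tau,\sigma)$. Finally, $2\partial_\tau g=k^2(1-\cos2k\xi)$ at $\tau=-\pi$, which is (11).

In both cases, the derivatives of $g$ up to order four are $O_n(1)$ on $[-1,4]^2$. Conditions (10) and (11) also imply that $\nabla g$ vanishes at $(0,0)$ and at $(\pi,\pi)$.

**The lattice problem.** Let $\gamma(\xi)=g(\xi-\varepsilon/2,\xi+\varepsilon/2)$. Define symmetric kernels on $\{1,\dots,N\}^2$ by

$$\tilde f(x,y)=f(\xi_x,\xi_y),\qquad \tilde g(x,y)=g(\xi_x,\xi_y)\ \ (x<y),\qquad \tilde g(x,x)=\gamma(\xi_x).$$

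For a symmetric kernel $F$, put

$$\mathcal MF(x)=F(x,x)+F(x+1,x+1)-2F(x,x+1).$$

Let $\mathcal WF$ equal $\mathcal MF(x)$ at $(x,x+1)$ and $(x+1,x)$, and zero elsewhere. With $h_2=h\otimes1+1\otimes h$, define

$$z=\varepsilon(h_2-\omega_k-\omega_l)\tilde g+\mathcal W\tilde f-\delta_{kl}\frac{\varepsilon^3k^2}{\pi}\tilde f .$$

We estimate $z$ by Taylor's formula, in four cases.

1. If $x\ge2$ and $x+2\le y\le N-1$, the equation in (10) gives $z(x,y)=O_n(\varepsilon^5)$.
2. If $y\ge x+2$, and $x=1$ or $y=N$, the boundary conditions give $h_2\tilde g=O_n(\varepsilon^2)$. Hence $z=O_n(\varepsilon^3)$.
3. At $(x,x)$, the value of $h_2\tilde g$ is twice a second difference of $\gamma$ with step $\varepsilon/2$. At the two corners it is twice a first difference, and there $\gamma'=O_n(\varepsilon)$. Again $z=O_n(\varepsilon^3)$.
4. At $(x,x+1)$, the two diagonal neighbors contribute a second difference of $\gamma$ to $h_2\tilde g$. The other two contribute $-\varepsilon(\partial_\zeta-\partial_\xi)g(\varepsilon x,\varepsilon x)+O_n(\varepsilon^2)$. By (10), this remains true when one of them lies outside the grid. Since $\mathcal M\tilde f(x)=\varepsilon^2\partial_\xi\partial_\zeta f(\varepsilon x,\varepsilon x)+O_n(\varepsilon^3)$, condition (11) gives $z=O_n(\varepsilon^3)$.

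The last three cases concern $O(N)$ points. Therefore $\|z\|_{\ell^2}=O_n(N^{-5/2})$.

Set $G_{kl}=(2\kappa\varepsilon/N)\tilde g$. Since $\mathcal M\tilde g$ is a second difference of $\gamma$, we have the pointwise bounds

$$
G_{kl}=O_n(N^{-2}),\qquad \nabla_1G_{kl}=O_n(N^{-3}),\qquad \mathcal MG_{kl}=O_n(N^{-4}),\tag{12}
$$

where $\nabla_1$ is the forward difference in the first variable.

**Passage to the Fock space.** Write $a^*[F]=\frac12\sum_{x,y}F(x,y)a_x^*a_y^*$. On states with at most $M$ particles, its norm is at most $(M+2)\|F\|_{\ell^2}$. Define

$$G=\frac12\sum_{k,l\in\mathcal K}a^*[G_{kl}]\,b_kb_l .$$

The bounds on $G$ and $a_1G$ follow from (7) and (12).

Restoring the indices on $\tilde f$ and $z$, we have $b_k^*b_l^*=\frac2Na^*[\tilde f_{kl}]$. On $\mathcal F$ we also have $W=\frac\kappa N\sum_{k,l}a^*[\mathcal W\tilde f_{kl}]b_kb_l$. Consequently,

$$W+H_0G-GE_0-D=\frac\kappa N\sum_{k,l\in\mathcal K}a^*[z_{kl}]\,b_kb_l=O_n(N^{-7/2}).$$

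The two remaining terms in Proposition 5 are $GD=O_n(N^{-4})$ and $WG$. For $\psi\in\mathcal F$, the commutation relations give

$$d_x^2a^*[G_{kl}]\psi=\mathcal MG_{kl}(x)\psi+2a^*\big(\nabla_1G_{kl}(x,\cdot)\big)d_x\psi+a^*[G_{kl}]d_x^2\psi .$$

By (7) and (12), each term is $O_n(N^{-4}\|\psi\|)$. Thus (6) gives $WG=O_n(N^{-7/2})$. ∎

## Appendix B. Proof of Proposition 8

A state with $M$ magnons is a function on the set $\mathcal C$ of configurations $\mathbf x=(x_1<\dots<x_M)$ in $\{1,\dots,N\}$. The *faces* of $\mathcal C$ are its subsets $\{x_1=1\}$, $\{x_M=N\}$ and $\{x_{j+1}=x_j+1\}$. We work in one sector at a time, with $M\le n+1$.

For $\ell=N+O_n(1)$, let $\phi_k^\ell(y)=\sqrt{2/N}\cos(\pi p_ky/\ell)$. For $f=c_{k_1}^*\cdots c_{k_M}^*|0\dots0\rangle$, put

$$\Phi_f^\ell(y_1,\dots,y_M)=\det\big[\phi_{k_i}^\ell(y_j)\big],$$

and extend linearly in $f$. The vectors $\phi_k^N(x-\frac12)$ are orthonormal in $\mathbb C^N$. Hence $J_0f(\mathbf x)=\Phi_f^N(\mathbf x-\frac12)$ defines an isometry. We set

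$$
y_j(\mathbf x)=x_j-\tfrac12-(j-1)a,\qquad \ell_M=N+\tfrac12-Ma,\qquad Jf(\mathbf x)=\Phi_f^{\ell_M}(\mathbf y(\mathbf x)).
$$

For the correctors we also need the function

$$\chi(y)=\frac{\sqrt N}{\pi p_k}(\ell-y)\sin\frac{\pi p_ky}{\ell}.$$

It satisfies

$$
\chi'(0)=\sqrt N,\qquad \chi(\ell)=\chi''(\ell)=0,\qquad -\chi''=\Big(\frac{\pi p_k}{\ell}\Big)^2\chi+\sqrt2\,\frac N\ell\,\phi_k^\ell .\tag{13}
$$

We write $\chi\wedge\Phi=\sum_i(-1)^{i-1}\chi(y_i)\Phi(y_1,\dots,\widehat{y_i},\dots)$, so that $\phi_k^\ell\wedge\Phi_f^\ell=\Phi_{c_k^*f}^\ell$.

**Lemma 13.** *Let $\|f\|=1$, and let $\Phi$ be $\Phi_f^\ell$ or $N^{-2}\chi\wedge\Phi_f^\ell$. Let $\mathbf t$ be a real vector with $|\mathbf t|=O_n(1)$, and let $\alpha$ be a multi-index with $|\alpha|\le4$. Then $\partial^\alpha\Phi(\mathbf x-\frac12+\mathbf t)$ has $\ell^2$ norm $O_n(N^{-|\alpha|})$ on $\mathcal C$, and $O_n(N^{-|\alpha|-1/2})$ on each face. Moreover, in $\ell^2(\mathcal C)$,*

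$$
\Phi_f^\ell(\mathbf x-\tfrac12+\mathbf t)=J_0f(\mathbf x)+O_n(N^{-1}).\tag{14}
$$

*Proof.* Let $T_q:\mathbb C^n\to\mathbb C^N$ send the $k$th basis vector to the $q$th derivative of $\phi_k^\ell$, sampled at the points $x-\frac12$. The map $T_0$ is within $O_n(N^{-1})$ of its value for $\ell=N$, which is an isometry. For $q\ge1$ we have $\|T_q\|\le(P/N)^q$. Every row of $T_q$ has norm at most $PN^{-1/2}(P/N)^q$. Here $P$ does not depend on $q$.

Regard $f$ as a unit antisymmetric tensor. On the cube $\{1,\dots,N\}^M$,

$$\partial^\alpha\Phi_f^\ell(\mathbf x-\tfrac12)=\sqrt{M!}\,\big((T_{\alpha_1}\otimes\dots\otimes T_{\alpha_M})f\big)(\mathbf x).$$

The function $\Sigma_q=\sum_{i_1,\dots,i_q}|\partial_{i_1}\cdots\partial_{i_q}\Phi|^2$ is symmetric. Its sum over $\mathcal C$ is therefore at most $1/M!$ times its sum over the cube, which gives the bound $P(P/N)^{2q}$.

The permutations of a face lie in a union of at most $M^2$ subsets of the cube, on each of which one coordinate is fixed or determined by another. Using the row bound for that coordinate gains a factor $P/N$ in the sum of squares.

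The function $N^{-2}\chi\wedge\Phi_f^\ell$ is a sum of products to which the same estimates apply. Indeed, the $q$th derivative of $N^{-2}\chi$ is bounded on $[0,N]$ by $PN^{-1/2}(P/N)^q$.

Finally, all these functions are entire, and

$$|\partial^\alpha\Phi(\mathbf x-\tfrac12+\mathbf t)|\le\sum_{q\ge0}\frac{|\mathbf t|^q}{q!}\,\Sigma_{|\alpha|+q}(\mathbf x-\tfrac12)^{1/2}.$$

Taking $\ell^2$ norms proves the first assertion. The terms with $q\ge1$, together with the estimate on $T_0$, give (14). ∎

**Action of the Hamiltonian.** Let $\Psi(\mathbf x)=\Phi(\mathbf y(\mathbf x))$, where $\Phi$ is a function of $M$ variables as in Lemma 13, with $\ell=\ell_M$. This formula defines $\Psi$ on all of $\mathbb Z^M$. Let $\mathcal L$ be the nonnegative Laplacian of $\mathbb Z^M$, and let $\mathbf e_j$ be the unit vectors. By (2), on $\mathcal C$,

$$
\begin{aligned}
H'\Psi=\mathcal L\Psi&+\sum_j\mathbf 1_{x_{j+1}=x_j+1}\big[\Psi(\mathbf x+\mathbf e_j)+\Psi(\mathbf x-\mathbf e_{j+1})-2\Delta\Psi(\mathbf x)\big]\\
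&+\mathbf 1_{x_1=1}\big[\Psi(\mathbf x-\mathbf e_1)-\Psi(\mathbf x)\big]+\mathbf 1_{x_M=N}\big[\Psi(\mathbf x+\mathbf e_M)-\Delta\Psi(\mathbf x)\big].
\end{aligned}
$$

We expand each bracket to second order, using $a=\Delta(a-1)$.

In the first bracket, $\Phi$ is odd in $y_{j+1}-y_j$. This variable takes the values $-a$, $-a$ and $1-a$ at the three points, while the midpoint of $y_j$ and $y_{j+1}$ is displaced by $\frac12$, $-\frac12$ and $0$. The first-order terms cancel because $-2a-2\Delta(1-a)=0$. The second-order terms cancel by symmetry.

The second bracket equals $-\partial_1\Phi(0,y_2,\dots,y_M)$, up to a third-order remainder.

The last bracket evaluates $\Phi$ at $y_M=\ell+a$ and $y_M=\ell+a-1$. Both $\Phi$ and $\partial_M^2\Phi$ vanish at $y_M=\ell$, and the first-order term has coefficient $a-\Delta(a-1)=0$.

By Lemma 13, the integral remainders of order three on the faces have norm $O_n(N^{-7/2})$. The fourth-order remainder in $\mathcal L\Psi$ has norm $O_n(N^{-4})$. Hence

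$$
H'\Psi=-\sum_j\partial_j^2\Phi(\mathbf y)-\mathbf 1_{x_1=1}\,\partial_1\Phi(0,y_2,\dots,y_M)+O_n(N^{-7/2}).\tag{15}
$$

**Proof of part 1.** By (14), $J=J_0+O_n(N^{-1})$. For $\Phi=\Phi_f^{\ell_M}$, the boundary term in (15) vanishes, and the first term equals $(N/\ell_M)^2JE_0f$. It remains to note that

$$(N/\ell_M)^2=1+\frac{2aM-1}{N}+O_n(N^{-2}).$$

**Proof of part 2.** For $f$ with $M$ particles, take $\ell=\ell_{M+1}$ and set

$$V_+f(\mathbf x)=(\chi\wedge\Phi_f^\ell)(\mathbf y(\mathbf x)).$$

Lemma 13 gives $V_+=O_n(N^2)$. By (13) and (15),

$$H'V_+f=V_+(E_0+\nu)f+\sqrt2Jc_k^*f-\sqrt N\,\mathbf 1_{x_1=1}\Phi_f^\ell(y_2,\dots,y_{M+1})+O_n(N^{-1}).$$

On the other hand, $B_+Jf=\sqrt N\,\mathbf 1_{x_1=1}Jf(x_2,\dots,x_{M+1})$. By (14), the two terms supported on $\{x_1=1\}$ cancel up to $O_n(N^{-1/2})$. Thus $\Lambda_+=O_n(N^{-1/2})$.

Expanding the determinant in its first variable gives $S_1^+J_0=\sum_l\phi_l^N(\frac12)J_0c_l$. Therefore

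$$B_-J=\sqrt2\sum_lJc_l+O_n(N^{-1/2}).$$

Define

$$V_-=\sqrt2\sum_{l\ne k}\frac{Jc_l}{\varepsilon^2(p_l^2-p_k^2)}=O_n(N^2).$$

By part 1,

$$H'V_--V_-(E_0-\nu)=-\sqrt2\sum_{l\ne k}Jc_l+O_n(N^{-1}).$$

Adding the expressions for $B_-J$ and for $H'V_--V_-(E_0-\nu)$ gives $\Lambda_-=O_n(N^{-1/2})$. ∎

## References

[1] S. Lloyd, A. J. Landahl, J.-J. E. Slotine, *Universal quantum interfaces*, Phys. Rev. A 69 (2004), 012305.

[2] D. Burgarth, S. Bose, C. Bruder, V. Giovannetti, *Local controllability of quantum networks*, Phys. Rev. A 79 (2009), 060305(R).

[3] R. Heule, C. Bruder, D. Burgarth, V. M. Stojanović, *Local quantum control of Heisenberg spin chains*, Phys. Rev. A 82 (2010), 052333.

[4] N. Rojo, I. R. Solá, J. J. Omiste, *Quantum optimal control of many-body states in an antiferromagnetic XXZ chain with a single local magnetic field*, arXiv:2611.22505.

[5] C. Arenz, H. Rabitz, *Controlling qubit networks in polynomial time*, Phys. Rev. Lett. 120 (2018), 220503.

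[6] A. Kay, *Interfacing with Hamiltonian dynamics*, Phys. Rev. A 79 (2009), 042330.

[7] A. Kay, P. J. Pemberton-Ross, *Computation on spin chains with limited access*, Phys. Rev. A 81 (2010), 010301(R); arXiv:0905.4070.

[8] D. Burgarth, K. Maruyama, M. Murphy, S. Montangero, T. Calarco, F. Nori, M. B. Plenio, *Scalable quantum computation via local control of only two qubits*, Phys. Rev. A 81 (2010), 040303(R).

[9] T. Chambrion, *Periodic excitations of bilinear quantum systems*, Automatica 48 (2012), 2040–2046.

[10] F. J. Dyson, *General theory of spin-wave interactions*, Phys. Rev. 102 (1956), 1217–1230; S. V. Maleev, Sov. Phys. JETP 6 (1958), 776.

[11] M. Girardeau, *Relationship between systems of impenetrable bosons and fermions in one dimension*, J. Math. Phys. 1 (1960), 516–523.

[12] G. E. Astrakharchik et al., *Low-dimensional weakly interacting Bose gases: non-universal equations of state*, arXiv:0907.5436. For the XXZ scattering length, see A. K. Kolezhuk et al., arXiv:1112.5720.

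[13] A. Imamoğlu, H. Schmidt, G. Woods, M. Deutsch, *Strongly interacting photons in a nonlinear cavity*, Phys. Rev. Lett. 79 (1997), 1467–1470.

[14] D. W. Leung, I. L. Chuang, F. Yamaguchi, Y. Yamamoto, *Efficient implementation of coupled logic gates for quantum computation*, Phys. Rev. A 61 (2000), 042310.

[15] M. Mirrahimi, P. Rouchon, G. Turinici, *Lyapunov control of bilinear Schrödinger equations*, Automatica 41 (2005), 1987–1994.

[16] E. Knill, *Fermionic linear optics and matchgates*, arXiv:quant-ph/0108033.

[17] S. G. Schirmer, I. C. H. Pullen, P. J. Pemberton-Ross, *Global controllability with a single local actuator*, Phys. Rev. A 78 (2008), 062339.

[18] C. H. Bennett, E. Bernstein, G. Brassard, U. Vazirani, *Strengths and weaknesses of quantum computing*, SIAM J. Comput. 26 (1997), 1510–1523.

[19] S. Lloyd, *Universal quantum simulators*, Science 273 (1996), 1073–1078.
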